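\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\bu}{\mathbf u}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[The threshold for exceptional primes]{The threshold for exceptional primes in the Erd\H os--Straus--Schinzel problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
According to a conjecture of Schinzel, for each $m\ge4$ there is a number $n_m$ such that $m/n$ is a sum of 3 unit fractions whenever $n\ge n_m$. Pomerance and Weingartner showed that $n_m$ cannot be smaller than $\exp(m^{1/3+o(1)})$. We remove the $o(1)$, proving that it cannot be smaller than $\exp(c_0m^{1/3})$ for an absolute constant $c_0>0$. We also locate, to within a constant factor, the transition between exceptions being usual and being rare: almost all primes up to $N$ are exceptions if and only if $m/\log^3N\to\infty$, and almost none are if $m/\log^3N\to0$.
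\end{abstract}

\maketitle

\section{Introduction}

Every positive rational is a sum of unit fractions, but it can be hard to say how many are needed. Erd\H os and Straus conjectured that 3 suffice for $4/n$ when $n\ge2$, and Sierpi\'nski did the same for $5/n$. Schinzel proposed that 3 suffice for $m/n$ as soon as $n$ is large in terms of $m$. Let us call $n$ an \emph{exception} for $m$ if
\begin{equation}\label{ESS}
\frac mn=\frac1x+\frac1y+\frac1z
\end{equation}
has no solution in positive integers. For fixed $m$, Vaughan \cite{V} proved that there are $O(N\exp(-c\log^{2/3}N))$ exceptions up to $N$. Trybushnyi \cite{T} has recently obtained the bound $N\exp(-c(\log^3N/m)^{1/4})$, uniformly for $m$ up to a small multiple of $\log^3N$.

In the other direction, Pomerance and Weingartner \cite[Theorem 1.1]{PW}, building on Elsholtz and Tao \cite{ET}, showed that every large $m$ has an exception beyond $\exp(m^{1/3-\epsilon})$. Their precise result \cite[Theorem 3.1]{PW}, the best of which we are aware, is that the number of prime exceptions exceeds
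\[
\exp\big(c\,\varphi(m)^{1/3}/(\log m)^{2/3}\big).
\]
We show that the logarithm can be deleted and $\varphi(m)$ replaced with $m$.

\begin{theorem}\label{th-main}
There is an absolute constant $c_0>0$ such that every integer $m\ge8$ has more than $\exp(c_0m^{1/3})$ prime exceptions. In particular, for some prime $p>\exp(c_0m^{1/3})$ the fraction $m/p$ is not a sum of $3$ unit fractions.
\end{theorem}

Let $\rho(m,N)$ be the proportion of primes $p\le N$ for which $m/p$ is a sum of 3 unit fractions. Theorem \ref{th-main} follows from an estimate valid for all $m$ and $N$.

\begin{theorem}\label{th-upper}
Let $\epsilon>0$. For $m\ge4$ and $N\ge2$ we have
\[
\rho(m,N)\ll_\epsilon\frac{\log^3N+m^\epsilon}{m}.
\]
\end{theorem}

We pair this with an upper bound for the number of prime exceptions.

\begin{theorem}\label{th-lower}
There is an absolute constant $C$ such that, if $B\ge1$, $N\ge N_0(B)$ and $4\le m\le\log^BN$, then
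\[
\rho(m,N)\ge\frac{\log^3N}{\log^3N+Cm}.
\]
\end{theorem}

Thus $\rho(m,N)\asymp\min(1,\log^3N/m)$ in this range, and we have the following consequence.

\begin{corollary}\label{cor}
Let $N\to\infty$, with $m\ge4$ depending on $N$ in any manner. Then $\rho(m,N)\to0$ if and only if $m/\log^3N\to\infty$. If $m/\log^3N\to0$, then $\rho(m,N)\to1$.
\end{corollary}

In \cite{PW} this transition was placed between $N=\exp(m^{1/3-\epsilon})$ and about $\exp(m^{1/2})$. The theorem in \cite{T} gives $\rho(m,N)\to1$ for $m\le c\log^3N/(\log\log N)^4$. Corollary \ref{cor} closes the gap from both sides.

Two factors of $\log m$ are lost in \cite{PW}. One comes from the divisor bound \cite[Proposition 1.4]{ET}, and we recover it by averaging $L$-functions. The other is the factor $\log\log N$ in \cite[Theorem 1.1]{ET}, which is caused by progressions too short for the Brun--Titchmarsh inequality. To recover it we must sieve the solutions of $ef=ma^2d+1$ directly. For large $d$ we linearize a Kloosterman fraction and solve a spacing problem, in the spirit of the double large sieve of Bombieri and Iwaniec \cite{BI}. (The unsieved count with $m=1$ was treated in another way by Grimmelt and Merikoski \cite{GM1}.) For small $d$ we view the solutions as Heegner points, an approach to quadratic congruences found in \cite{By}, \cite{DFI} and \cite{GM2}.

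The Poisson heuristic in \cite{PW} predicts exceptions as large as $\exp(m^{1/2-\epsilon})$. We do not prove this; see Section \ref{sec-final}.

\section{Some basic tools}

The following parametrization is from \cite[Section 2]{ET} and \cite[Section 2]{PW}.

\begin{lemma}\label{lem-par}
Let $m\ge4$, let $p\nmid m$ be prime, and suppose \eqref{ESS} is solvable with $n=p$. Then there are positive integers $a,b,c,d,e$ with
\[
a\le b,\qquad ce=a+b,\qquad\gcd(a,b)=\gcd(e,m)=1,
\]
such that one of the following holds.

{\rm Type I:} $mabd=pe+1$, and $f:=macd-p$ satisfies $ef=ma^2d+1$. Moreover $macd\le3p$.

{\rm Type II:} $mabd=p+e\le2p$.
\end{lemma}

\begin{proof}
The prime $p$ divides exactly one or two of $x,y,z$. After a permutation, write $(x,y,z)$ accordingly as $(pdx',dy',dz')$ or $(dx',pdy',pdz')$, with $\gcd(x',y',z')=1$ and $y'\le z'$. Clearing denominators shows that each of $x',y',z'$ divides the product of the other two. Hence $(x',y',z')=(ab,ac,bc)$ with $a,b,c$ pairwise coprime. The equation becomes $mabcd=p(a+b)+c$ with $p\nmid c$, or $mabcd=a+b+pc$. In both cases $c\mid a+b$, and the identities and $\gcd(e,m)=1$ follow. For Type I we have $bf=pa+c$ and $c\le2b$, so $f\le p+2\le2p$. For Type II we have $e\le2ab\le mabd/2$.
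\end{proof}

We write $\cL=\log N$, reserve $\ell$ for primes, and use $n\sim X$ for $X\le n<2X$. Let $\eta>0$ be a sufficiently small absolute constant. In the expression $N^{O(\eta)}$ the implied constant does not depend on $\eta$. We often use the divisor bound, the inequality $\varphi(rs)\ge\varphi(r)\varphi(s)$, and the standard estimates
\begin{equation}\label{phi}
\frac n{\varphi(n)}\ll\sum_{\substack{r\mid n\\r\le\sqrt n}}\frac1r,
\qquad
\sum_{\substack{n\le N\\\gcd(n,s)=1}}\frac1{\varphi(n)}\ll\frac{\varphi(s)}s\cL\quad(s\le N).
\end{equation}

For $k\ge1$ let $\chi_k$ be the Kronecker symbol $(\frac{-4k}{\cdot})$, let $\omega_k(n)$ be the number of roots of $kx^2+1$ modulo $n$, and put
\[
\Lambda(k)=1+L(1,\chi_k)+L(\sigma,\chi_k),\qquad\sigma=1+1/\cL.
\]

\begin{lemma}\label{lem-L}
For $k\le N$ and $m\ge4$,
\[
\sum_{n\le N}\frac{\omega_k(n)}{\varphi(n)}\ll\frac{\varphi(k)}k\Lambda(k)\cL,
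\qquad
\sum_{d\le N}\frac{\Lambda(md)}d\ll\cL+\log^2m.
\]
\end{lemma}

\begin{proof}
The function $\omega_k$ is multiplicative. Its value at a power of $\ell$ is $0$ if $\ell\mid k$, is $1+\chi_k(\ell)$ if $\ell\nmid2k$, and never exceeds 4. Comparing Euler products, the first sum is
\[
\ll\sum_{n\ge1}\frac{\omega_k(n)n^{1-\sigma}}{\varphi(n)}
\ll\zeta(\sigma)L(\sigma,\chi_k)\prod_{\ell\mid k}(1-\ell^{-\sigma}).
\]
The product is $\ll\varphi(k)/k$, since $\sum_{\ell\mid k}(\ell^{-1}-\ell^{-\sigma})\le(\log k)/\cL\le1$.

Now let $s\in\{1,\sigma\}$. As $0<L(s,\chi_k)\ll\log2k$, the terms $d\le2m^2$ contribute $O(\log^2m)$ to the second sum. For $d\sim D$ with $D\ge m^2$, the P\'olya--Vinogradov inequality gives
\[
L(s,\chi_{md})=\sum_{n\le D}\chi_{md}(n)n^{-s}+O(1).
\]
The sum of $\chi_{md}(n)$ over $d\sim D$ is $O(n)$ unless $n$ is a square, when it is $O(D)$. So $\sum_{d\sim D}\Lambda(md)\ll D$, which suffices.
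\end{proof}

We quote two further results. The first is the uniform version, due to Elsholtz and Tao \cite[Theorem 7.1]{ET}, of a theorem of Erd\H os.

\begin{lemma}\label{lem-erdos}
Let $X>1$, and let $P$ be a polynomial of bounded degree whose coefficients are nonnegative integers at most $X^{O(1)}$. Let $\omega(n)$ be its number of roots modulo $n$, and assume $\omega(n)=O(1)$ for prime powers $n$. Then, with a constant depending only on these bounds,
\[
\sum_{n\le X}\tau(P(n))\ll X\sum_{n\le X}\frac{\omega(n)}n.
\]
\end{lemma}

The second is the upper bound sieve, as in \cite[Lemma 6.8]{FI}.

\begin{lemma}\label{lem-sieve}
There are numbers $\lambda_q\in[-1,1]$, supported on squarefree $q\le N^{10\eta}$ with all prime factors below $N^\eta$, such that $\lambda_1=1$, $\sum_{q\mid n}\lambda_q\ge0$ for all $n$, and
\[
\sum_q\lambda_q\beta(q)\ll\prod_{\ell<N^\eta}(1-\beta(\ell))
\]
uniformly for multiplicative $\beta$ with $0\le\beta(\ell)\le1/\ell$.
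\end{lemma}

For $s\ge1$ put
\[
\nu_s(n)=\sum_{q\mid n,\ \gcd(q,s)=1}\lambda_q.
\]
This is nonnegative for every integer $n$, and it equals 1 at primes $n\ge N^\eta$.

\section{A lower bound for the number of exceptions}

Here we prove Theorems \ref{th-upper} and \ref{th-main}, given two propositions whose proofs occupy Sections \ref{sec-large} and \ref{sec-small}. In both, $N$ is large, $4\le m\le N^\eta$, the positive integer $c\le N$ is given, and $A,D,F,G\ge1$. A \emph{prime solution} is a quadruple of positive integers $(a,d,e,f)$ such that
\[
ef=ma^2d+1\quad\text{and}\quad macd-f\text{ is a prime}\ge N^\eta.
\]

\begin{prop}\label{prop-large}
Suppose that $N^{1-3\eta}\le AD\le N$, $D\ge A^{11/16}$, and
\[
N^{-3\eta}\max(A,D)\le G\le3A\sqrt{mD}.
\]
The number of prime solutions with $a\sim A$, $d\sim D$, $\min(e,f)\sim G$ is
\[
\ll\frac c{\varphi(c)}\cdot\frac{AD}{\cL}.
\]
\end{prop}

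\begin{prop}\label{prop-small}
Suppose that $N^{1-3\eta}\le Ad\le N$, $d\le2A^{11/16}$, and $N^{-3\eta}A\le F\le3N$. The number of prime solutions with this value of $d$ and with $a\sim A$, $f\sim F$ is
\[
\ll\frac c{\varphi(c)}\cdot\frac{A\,\Lambda(md)}{\cL}.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{th-upper}]
A prime $p\mid m$ is an exception unless $m/p\le3$. This leaves at most 3 such primes up to $N$, and none if $N<m/3$, which is acceptable. So we need only count primes $p\le N$ as in Lemma \ref{lem-par}.

Such a prime is determined by three integers with product at most $3N/m$, together with a divisor of $ma^2d+1$ or of $a+b$. The count is therefore $\ll N^{1+\epsilon\eta/2}/m$, which proves the theorem for $m>N^\eta$. We may now assume that $m\le N^\eta$ and that $N$ is large.

We use seven families of residue classes, corresponding to those in \cite[Proposition 1.9]{ET}. For Type II we have
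\[
p=mabd-e=e(macd-1)-ma^2d.
\]
So $a,c,e$ determine $p$ modulo $mab$; $a,d,e$ determine it modulo $made$; and $a,c,d$ determine it modulo $macd-1$. Since $ce\le2b$ and $ma^2\le2N$, the product of these moduli is at most $2ma(mabd)^2\ll m^{1/2}N^{5/2}$. Hence one of them is at most $N^{1-\eta}$.

For Type I we have $p=macd-f$, $f\mid ma^2d+1$ and $mab\mid pe+1$. Thus
\begin{itemize}
\item $a,c,e$ determine $p$ modulo $mab$;
\item $a,c,f$ determine $d$ modulo $f$, and so $p$ modulo $macf$;
\item $c,d,f$ confine $p$ to $\omega_{md}(f)$ classes modulo $mcdf$;
\item $a,d$ confine $p$ to $\tau(ma^2d+1)$ classes modulo $mad$.
\end{itemize}

By the Brun--Titchmarsh inequality, a class with modulus $s\le N^{1-\eta}$ contains $O(\pi(N)/\varphi(s))$ primes up to $N$. We sum $1/\varphi(s)$ over all the above classes with $s\le N^{1-\eta}$. All variables in these sums are at most $N$.

\emph{The moduli $made$ and $macf$.} Since $e$ and $f$ are coprime to $m$, \eqref{phi} gives the bound $O(\cL^3/m)$.

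\emph{The moduli $macd-1$ and $mab$.} The reciprocals of the positive integers up to $N$ in one class modulo $r$ have sum $O(1+\cL/r)$. So the first family contributes
\[
\ll\sum_{a,c}\frac1{mac}\sum_r\frac1r\sum_{d:\,r\mid macd-1}\frac1d
\ll\frac{\cL^2}m\sum_{r\le N}\frac1r\Big(1+\frac\cL r\Big)\ll\frac{\cL^3}m.
\]
In the second, $b=ce-a$ is at least $ce/2$ and is coprime to $a$. In the same way it contributes
\[
\ll\frac1{\varphi(m)}\sum_a\frac1{\varphi(a)}\sum_{\gcd(e,m)=1}\frac1e
\sum_{\gcd(r,a)=1}\frac1r\sum_{c:\,r\mid ce-a}\frac1c\ll\frac{\cL^3}m.
\]

\emph{The modulus $mcdf$.} By Lemma \ref{lem-L} the contribution is
\begin{equation}\label{Lsum}
\ll\cL^2\sum_{d\le N}\frac{\Lambda(md)}{md}\ll\frac{\cL^3+\cL^2\log^2m}m\ll\frac{\cL^3+m^\epsilon}m.
\end{equation}

\emph{The modulus $mad$.} We must sum $\tau(ma^2d+1)/\varphi(mad)$. The terms with $a,d\le2m$ give $O(m^{\epsilon-1})$. Otherwise we put the larger of $a,d$ in a dyadic interval. If $D\ge m$ and $a\le2D$, then \eqref{phi} and Lemma \ref{lem-erdos} give
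\[
\sum_{d\sim D}\frac{\tau(ma^2d+1)}{\varphi(d)}
\ll\frac1D\sum_{r\le\sqrt{2D}}\frac1r\sum_{n\le2D/r}\tau(ma^2rn+1)
\ll\frac{\varphi(ma)}{ma}\cL.
\]
Dividing by $\varphi(ma)$ and summing over $a,D$ gives $O(\cL^3/m)$. If $A\ge m$ and $d\le2A$, the same argument, with $\omega_{mdr^2}\le\omega_{md}$ and Lemma \ref{lem-L}, gives
\[
\sum_{a\sim A}\frac{\tau(ma^2d+1)}{\varphi(a)}\ll\frac{\varphi(md)}{md}\Lambda(md)\cL.
\]
Dividing by $\varphi(md)$ and summing over $d,A$ leads again to \eqref{Lsum}.

There remain the Type I solutions for which all four moduli exceed $N^{1-\eta}$. We call these \emph{isolated}. Comparing each modulus with $macd\le3N$, and using $ce>b\ge a$, we find that
\[
c\le3N^\eta,\qquad ad\ge N^{1-2\eta},\qquad\min(e,f)\ge N^{-2\eta}\max(a,d).
\]
Also $f<3N$. The primes $p<N^\eta$ may be ignored. Let $a\sim A$ and $d\sim D$, where $A,D$ are powers of 2 with $AD\le3N/(mc)$. Use Proposition \ref{prop-large} if $D\ge A^{11/16}$, and Proposition \ref{prop-small} otherwise. There are $O(\cL)$ dyadic choices for $G$ or $F$, and the sum over $A$ is geometric. So the number of primes obtained is
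\[
\ll\sum_{c\le N}\frac N{m\varphi(c)}\Big(\cL+\sum_{d\le N}\frac{\Lambda(md)}d\Big)
\ll\pi(N)\frac{\cL^3+m^\epsilon}m.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main}]
By Theorem \ref{th-upper} there is an absolute constant $K$ with $\rho(m,N)\le K(\cL^3/m+m^{-1/2})$. Take $N=\exp((m/4K)^{1/3})$. For large $m$ we have $\rho(m,N)\le1/2$, so there are at least $\pi(N)/2>\sqrt N$ prime exceptions. As observed in \cite{PW}, every $m\ge8$ has two prime exceptions: $2,5$ if $m=9$, and $2,3$ otherwise. The remaining values of $m$ are thus covered by decreasing $c_0$.
\end{proof}

\section{Isolated Type I solutions: large $d$}\label{sec-large}

We now prove Proposition \ref{prop-large}. Let $g=\min(e,f)$; the cases $g=f$ and $g=e$ are counted separately, by the same argument. The idea is to write the column $(a,g)$ as a unimodular matrix times a vector. The condition $g\mid ma^2d+1$ then leads to a phase that is linear in the bottom row of the matrix.

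The hypotheses give $D\ge(AD)^{11/27}\ge N^{2/5}$, and hence
\begin{equation}\label{AD}
A/D^{3/2}\le D^{-1/22}\le N^{-1/55},\qquad A\ge G/(3\sqrt{mD})\ge N^{1/6}.
\end{equation}
Set $\delta=1/400$ and define $V,U>0$ by $V^2=G\sqrt D\,N^{-\delta}$ and $UV=G$. Then
\begin{equation}\label{UV}
G\le V^2\le G\sqrt D,\qquad U\ge N^{1/20},\qquad AV\ge G.
\end{equation}
The last two hold since $U^2\ge N^{-3\eta}\sqrt D$ and $(AV/G)^2\ge AN^{-\delta}/(3\sqrt m)$.

\subsection{Factoring the column $(a,g)$}
Let $j$ run over the integers with $2^{|j|}\ll V\min(1,A/G)$, and put $V_1=2^{-j}V$, $V_2=2^jV$. Let $\cM_j$ be the set of integer matrices
$\gamma=\left(\begin{smallmatrix}x&y\\X&Y\end{smallmatrix}\right)$ of determinant $\pm1$ with
\[
X\asymp V_1,\qquad|Y|\ll V_2,\qquad|x|\ll V_1A/G,\qquad|y|\ll V_2A/G.
\]
Let $\cU_j$ be the set of columns $\bu=(u,v)$ of coprime integers with $u>0$, $u\asymp G/V_1$, $|v|\ll G/V_2$.

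\begin{lemma}\label{lem-cover}
The absolute constants in these definitions can be chosen so that, for all coprime $a\sim A$ and $g\sim G$,
\[
\sum_j4^{-|j|}\,\#\{(\gamma,\bu)\in\cM_j\times\cU_j:\gamma\bu=(a,g)\}\gg1.
\]
Further, $\#\cU_j\ll U^2$ and $\#\cM_j\ll AV^2/G$.
\end{lemma}

\begin{proof}
Consider the norm $\|(x,X)\|=\max(|X|/V,|aX-gx|/U)$. By \eqref{UV} we have $|x|\ll\|(x,X)\|AV/G$. The unit ball has area $\asymp1$, so by Minkowski's theorem $\Z^2$ has a basis $b_1,b_2$ with $\|b_1\|\asymp2^{-i}$ and $\|b_2\|\asymp2^i$ for some integer $i\ge0$. If a coordinate of $b_1$ vanishes, then $\|b_1\|\ge\min(A,G)/U\ge1$. If not, both coordinates are at least 1 in size. Either way $2^i\ll V\min(1,A/G)$.

There are $\gg4^i$ bases $b_1,b_2+nb_1$ with $\|b_2+nb_1\|\le2\|b_2\|$. Take one as the columns of $\gamma$, and put $(u,v)=\gamma^{-1}(a,g)$. Then $|u|=|aY-gy|$, $|v|=|aX-gx|$ and $g=Xu+Yv$. After interchanging the columns and changing the sign of the first, as needed, we have $Xu\ge g/2$ and $u>0$. All the required upper bounds hold with $j=i$ or $j=-i$, and $Xu\ge g/2$ supplies the lower bounds. This proves the first claim.

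A box centered at the origin contains $O(1+\text{area})$ primitive vectors, so $\#\cU_j\ll U^2$. To count $\cM_j$ we use only the upper bounds, so by symmetry let $V_1\le V_2$. There are $O(1+T^2A/G)$ primitive first columns with $\max(|x|G/A,|X|)\sim T$, and each can be completed in $O(V_2/T)$ ways. Summing over dyadic $T$ with $\min(1,G/A)\ll T\ll V_1$ gives
\[
\#\cM_j\ll V_2\max(1,A/G)+V_1V_2A/G\ll AV^2/G.\qedhere
\]
\end{proof}

\subsection{A linear phase}
For each $\bu$ fix integers $u',v'$ with $uv'-u'v=1$. For any $(\gamma,\bu)\in\cM_j\times\cU_j$ define $(a,g)=\gamma(u,v)$ and $(a',g')=\gamma(u',v')$, so that $ag'-a'g=\pm1$. For $n\in\Z$ put
\[
k=ng-g'^2,\qquad\tilde g=na^2-2aa'g'+a'^2g.
\]
Then $g\tilde g=ka^2+1$. If $g\ne0$, every integer $k$ with $g\mid ka^2+1$ arises from one $n$. Put $P=cka-g$ in the case $g=f$, and $P=cka-\tilde g$ in the case $g=e$. For a prime solution, with $k=md$, the number $P$ is the prime in question.

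Now $g=Xu+Yv$ and $g'=Xu'+Yv'$ are linear forms in $X,Y$, and so is
\[
\xi_\bu(X,Y)=2\frac{u'}ug'-\frac{u'^2}{u^2}g.
\]
From $ug'-u'g=Y$ we get the identity
\begin{equation}\label{xi}
g\,\xi_\bu=g'^2-Y^2/u^2.
\end{equation}
By \eqref{UV}, $Y^2/u^2\ll V^4/G^2\le D$. So the solutions being counted satisfy
\[
n-\xi_\bu=\frac{k+Y^2/u^2}g\ll\Delta:=\frac{mD}G.
\]
Fix a Schwartz function $w\ge0$, at least 1 on a sufficiently long interval about 0, with $\hat w$ supported in $[-1,1]$. By Lemma \ref{lem-cover} and positivity, our count is $\ll\sum_j4^{-|j|}S_j$, where
\[
S_j=\sum_{\gamma\in\cM_j}\sum_{\bu\in\cU_j}\sum_{n:\,m\mid k}
w\Big(\frac{n-\xi_\bu(X,Y)}\Delta\Big)\nu_{mc}(P).
\]
There are $O(\cL)$ values of $j$, so it is enough to prove that
\begin{equation}\label{Sj}
S_j\ll2^{|j|}\frac c{\varphi(c)}\frac{AD}\cL+4^{|j|}AD\,N^{-\delta/2+O(\eta)}.
\end{equation}

Expand $\nu_{mc}(P)$ as a sum over $q$, and let $M=mq$. In each class $n_0$ modulo $M$ for which $m\mid k$ and $q\mid P$, Poisson summation gives
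\begin{equation}\label{poisson}
\sum_{n\equiv n_0\,(M)}w\Big(\frac{n-\xi_\bu}\Delta\Big)
=\frac\Delta M\sum_{|h|\le H}\hat w\Big(\frac hH\Big)\mathbf e\Big(\frac{h(n_0-\xi_\bu)}M\Big),
\end{equation}
where $H=M/\Delta=qG/D$ and $\mathbf e(t)=\exp(2\pi it)$.

\subsection{The terms $h=0$}
As $\gcd(g,g')=1$, the condition $m\mid k$ holds for one class of $n$ modulo $m$ if $\gcd(g,m)=1$, and for none otherwise. Put $t=ag$ in the case $g=f$, and $t=a(cg-a)$ in the case $g=e$. Then $P$ is linear in $n$, with slope $ct$ or $t$ respectively.

Let $\ell\nmid mc$. If $\ell\nmid t$, then $P$ has one root modulo $\ell$. If $\ell\mid t$, it has none. Indeed, in the first case $\ell\mid a$ gives $P\equiv-g$ and $\ell\mid g$ gives $aP\equiv-c$, while in the second case $gP=kt-1$. By Lemma \ref{lem-sieve}, the terms $h=0$ therefore contribute
\begin{equation}\label{zero}
\ll\frac D{G\cL}\cdot\frac m{\varphi(m)}\cdot\frac c{\varphi(c)}
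\sum_{\gamma\in\cM_j}\ \sum_{\substack{\bu\in\cU_j\\\gcd(g,m)=1}}\ \sum_{r\mid t}\frac1r,
\end{equation}
where $r$ is squarefree, coprime to $m$, and composed of primes below $N^\eta$.

Fix $\gamma$. Then $g$ is a primitive linear form in $u,v$, and $t$ is a product of two such forms. The $O(1)$ vectors $\bu$ with $t=0$ contribute $O(\cL)$ to the double sum over $\bu,r$. If $t\ne0$, the divisor bound lets us absorb the terms $r>N^\eta$ in the term $r=1$. For $r\le N^\eta$, the conditions $\gcd(g,m)=1$ and $r\mid t$ hold for a proportion at most $\varphi(m)\tau(r)/(mr)$ of the classes of $\bu$ modulo $mr$. Also $\cU_j$ lies in a box of area $O(2^{|j|}U^2)$ whose sides are at least $U\ge mr$. So the double sum is
\[
\ll\cL+2^{|j|}U^2\frac{\varphi(m)}m\sum_r\frac{\tau(r)}{r^2}\ll2^{|j|}U^2\frac{\varphi(m)}m.
\]
Since $\#\cM_j\ll AV^2/G$, we see that \eqref{zero} gives the first term in \eqref{Sj}.

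\subsection{The terms $h\ne0$}
Fix $q$, $n_0$, and the class of $\gamma$ modulo $M$. There are $N^{O(\eta)}$ choices, and the conditions $m\mid k$, $q\mid P$ now involve only $\bu$. Write $(X,Y)=(X_0,Y_0)+M(X_1,Y_1)$ with $0\le X_0,Y_0<M$. By \eqref{poisson} we have to bound $(D/G)\sum_\gamma|T(X_1,Y_1)|$, where
\[
T(X_1,Y_1)=\sum_{\bu\in\cU_j}\sum_{0<|h|\le H}\alpha(\bu,h)\,\mathbf e\big(-h\xi_\bu(X_1,Y_1)\big)
\]
and the coefficients $\alpha(\bu,h)$ are bounded. As $X\asymp V_1$, a given bottom row occurs in $O(1+A/G)=O(N^{3\eta})$ matrices. Apply Cauchy's inequality, insert the majorant $w(X_1/V_1)w(Y_1/V_2)$, and sum over all $X_1,Y_1$ by Poisson summation. Since $V_1,V_2\gg1$, this gives
\begin{equation}\label{cauchy}
\Big(\sum_\gamma|T(X_1,Y_1)|\Big)^2\ll N^{3\eta}\cdot\frac{AV^2}G\cdot V^2\cN.
\end{equation}
Here $\cN$ counts the $\bu,\bu_1\in\cU_j$ and $0<|h|,|h_1|\le H$ for which
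\begin{equation}\label{near}
h\xi_\bu-h_1\xi_{\bu_1}=I+\theta,
\end{equation}
where $I$ is an integral linear form and $\theta=\theta_1X+\theta_2Y$ with $|\theta_i|\le1/V_i$.

\begin{lemma}\label{lem-space}
We have $\cN\ll N^{O(\eta)}16^{|j|}U^2\big(G/D+G^8/V^{12}\big)$.
\end{lemma}

\begin{proof}
Regard $X,Y$ as indeterminates, and let $g_1,g_1'$ be the linear forms attached to $\bu_1$. For a form $R$, let $|R|$ be the largest absolute value of a coefficient of $R(V_1X,V_2Y)$. Then
\[
|g|,\,|g_1|\ll G,\qquad|\theta|\le1,\qquad|hY^2/u^2|,\,|h_1Y^2/u_1^2|\ll HD=qG.
\]

Suppose that $\bu\ne\bu_1$, so that $\kappa:=uv_1-u_1v\ne0$. Multiplying \eqref{near} by $gg_1$ and using \eqref{xi}, we get
\[
R:=hg'^2g_1-h_1(g_1')^2g-Igg_1=\theta gg_1+hg_1Y^2/u^2-h_1gY^2/u_1^2.
\]
The first expression shows that $R$ is an integral cubic form, and the second that $|R|\ll qG^2$. The number of such forms is
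\[
\ll\prod_{i=0}^3\Big(1+\frac{qG^2}{V_1^iV_2^{3-i}}\Big)\ll q^416^{|j|}\Big(1+\frac{G^8}{V^{12}}\Big).
\]
The first expression also gives
\[
R(-v,u)=h\kappa\ne0,\qquad R(-v_1,u_1)=h_1\kappa.
\]
So, given $R$ and $\bu$, there are $O(N^\eta)$ choices for $h$ and $\kappa$. The value of $\kappa$ determines $\bu_1$ up to multiples of $\bu$, which leaves $O(1)$ choices because $u_1\asymp u$. Then $h_1$ is determined. As $\#\cU_j\ll U^2$ and $1\le N^{3\eta}G/D$, this case is acceptable.

Suppose that $\bu=\bu_1$. Multiplying \eqref{near} by $g$ gives the integral quadratic form
\[
R:=(h-h_1)g'^2-Ig=\theta g+(h-h_1)Y^2/u^2,
\]
with $|R|\ll qG$. Since $G\le V^2$, there are $O(q^34^{|j|})$ such forms. As $R(-v,u)=h-h_1$, the data $R,\bu,h$ determine $h_1$. So this case contributes $O(q^34^{|j|}U^2H)$, which is also acceptable.
\end{proof}

By \eqref{cauchy} and Lemma \ref{lem-space}, the terms $h\ne0$ contribute
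\[
\ll N^{O(\eta)}4^{|j|}AD\Big(\frac{V^2}{AD}+\frac{G^7}{AV^{10}}\Big)^{1/2}
\]
to $S_j$. Finally, $G\le3A\sqrt{mD}$ and \eqref{AD} give
\[
\frac{V^2}{AD}\le3\sqrt m\,N^{-\delta},\qquad
\frac{G^7}{AV^{10}}=\frac{G^2N^{5\delta}}{AD^{5/2}}\le9mN^{5\delta-1/55}\le9mN^{-\delta}.
\]
This proves \eqref{Sj}, and with it Proposition \ref{prop-large}.

\section{Isolated Type I solutions: small $d$}\label{sec-small}

Next we prove Proposition \ref{prop-small}. Put $k=md$, and note that the hypotheses give $A\ge N^{1/2}$. In the upper half-plane $\HH$, distances and integrals are hyperbolic, and $B(z,r)$ is the disc with center $z$ and radius $r$.

\subsection{Heegner points}
Let $\cV$ be the set of $v=(e,f,a)\in\Z^3$ with $e,f>0$ and $ef-ka^2=1$. To $v$ we attach the form
\[
\Phi_v=kfX^2+2kaXY+eY^2
\]
of discriminant $-4k$, and its root $z_v=(-a+i/\sqrt k)/f\in\HH$. These points are distinct, and
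\[
\cosh\dist(z_v,z_{v'})=\tfrac12(ef'+e'f)-kaa'\in\tfrac12\Z.
\]
So a disc of radius 1 contains $O(1)$ of them, uniformly in $k$.

Substitute into $\Phi_v$ a matrix of $\SL_2(\Z)$ with bottom row $(r,s)$. The first coefficient and half the middle coefficient become $er^2$ and $ers$ modulo $k$. Since $\gcd(e,k)=1$, the result is again of the form $\Phi_{v'}$ if and only if $k\mid r$. Hence $\Gamma_0=\Gamma_0(k)$ acts on $\cV$, compatibly with its action on $\HH$, and distinct orbits give inequivalent forms. Each $\Phi_v$ is a primitive form or twice one. By Dirichlet's class number formula, there are thus $O(\sqrt k\,L(1,\chi_k))$ orbits.

For squarefree $q\le N^{10\eta}$ coprime to $2ck$, put $\Gamma=\Gamma_0\cap\Gamma(q)$ and
\[
\phi_q(z)=\#\{v\in\cV:\ q\mid cka-f,\ \dist(z_v,z)\le1\}.
\]
This function is bounded and $\Gamma$-invariant. Let $\mu$ be the mean value of $\phi_1$ on $\Gamma_0\backslash\HH$. That surface has area $\asymp k^2/\varphi(k)$, and $[\Gamma_0:\Gamma]\le q^3$. Therefore
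\begin{equation}\label{mean}
\mu\ll\frac{\varphi(k)}{k^{3/2}}L(1,\chi_k),\qquad
\int_{\Gamma\backslash\HH}\phi_q^2\ll q^3\sqrt k\,L(1,\chi_k)\ll N^{O(\eta)}\sqrt k.
\end{equation}

We claim that the mean value of $\phi_q$ on $\Gamma\backslash\HH$ is $\beta(q)\mu$, where $\beta$ is multiplicative and
\[
\beta(\ell)=\frac{\ell-1}{\ell(\ell+\chi_k(\ell))}\in\Big[\frac1\ell-\frac2{\ell^2},\,\frac1\ell\Big].
\]
For $\ell\mid q$, a binary form of discriminant $-4k$ over $\Z/\ell\Z$ represents 1, and so is $\SL_2$-equivalent to $X^2+kY^2$. Also $\Gamma_0$ maps onto $\SL_2(\Z/q\Z)$ with kernel $\Gamma$. So $\Gamma_0$ acts on $\Gamma\backslash\HH$ preserving area, and it permutes transitively the solutions of $ef-ka^2\equiv1\pmod q$. Each of these residue classes therefore has an equal share of $\mu$. There are $\ell(\ell+\chi_k(\ell))$ solutions modulo $\ell$. Those with $f\equiv cka$ are given by $ka(ce-a)\equiv1$, and there are $\ell-1$ of them. The claim follows.

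\subsection{The sieve}
Let $y_0=A/F$ and $z_0=iy_0$. If $a\sim A$ and $f\sim F$, then
\[
\cosh\dist(z_v,z_0)=\frac{|z_v|^2+y_0^2}{2y_0\operatorname{Im}z_v}\ll A\sqrt k.
\]
So $z_v\in B(z_0,R)$, where $\exp(R)\asymp A\sqrt k$. Define $T\phi(z)=\int_{B(z,R+2)}\phi$. For such $v$ and any $z\in B(z_0,1)$ we have $B(z_v,1)\subset B(z,R+2)$. Give each $v\in\cV$ the nonnegative weight $\nu_{2ck}(cka-f)$. It follows that the number of prime solutions is
\begin{equation}\label{count}
\ll\sum_{\gcd(q,2ck)=1}\lambda_q\int_{B(z_0,1)}T\phi_q.
\end{equation}

Write $\phi_q=\beta(q)\mu+\phi_q^*$. The disc $B(z,R+2)$ has area $\asymp A\sqrt k$. By Lemma \ref{lem-sieve} and \eqref{mean}, the constant parts contribute
\begin{equation}\label{mainsmall}
\ll A\sqrt k\cdot\frac{\varphi(k)}{k^{3/2}}L(1,\chi_k)\cdot\frac{ck}{\varphi(c)\varphi(k)\cL}
=\frac c{\varphi(c)}\cdot\frac{A\,L(1,\chi_k)}\cL.
\end{equation}

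In the spectral decomposition of $L^2(\Gamma\backslash\HH)$, the operator $T$ multiplies the component with Laplace eigenvalue $s(1-s)$ by $\int_{B(i,R+2)}(\operatorname{Im}z)^s$; see \cite[Chapters 1 and 7]{I}. Since $\Gamma$ is a congruence subgroup, the theorem of Kim and Sarnak \cite{KS} says that the spectrum orthogonal to the constants lies in $[1/4-(7/64)^2,\infty)$. There we may take $1/2\le\operatorname{Re}s\le39/64$. On $B(i,R+2)$ we have $x^2\ll y\exp(R)$ and $|\log y|\le R+2$, where $z=x+iy$. So the multiplier is $O(R\exp(39R/64))$, and by \eqref{mean},
\[
\|T\phi_q^*\|_{L^2(\Gamma\backslash\HH)}\ll N^{O(\eta)}(A\sqrt k)^{39/64}k^{1/4}.
\]

The multiplicity of the map $B(z_0,1)\to\Gamma\backslash\HH$ is at most the number of $\gamma=(\gamma_{ij})\in\Gamma_0$ with $\dist(\gamma z_0,z_0)\le2$. We have
\[
2\cosh\dist(\gamma z_0,z_0)=\gamma_{11}^2+\gamma_{12}^2/y_0^2+\gamma_{21}^2y_0^2+\gamma_{22}^2.
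\]
So $O(1)$ such matrices have $\gamma_{12}\gamma_{21}\ne0$, and $O(1+y_0+1/(ky_0))=O(N^{3\eta})$ have $\gamma_{12}\gamma_{21}=0$. By Cauchy's inequality and $d\le2A^{11/16}$, the functions $\phi_q^*$ contribute
\[
\ll N^{O(\eta)}A^{39/64}d^{71/128}\ll N^{O(\eta)}A^{2029/2048}\ll A/\cL
\]
to \eqref{count}. Together with \eqref{mainsmall}, this proves Proposition \ref{prop-small}.

\section{An upper bound for the number of exceptions}

We prove Theorem \ref{th-lower} by computing a variance. The residue classes we use are of the kind employed in \cite{V} and \cite{T}. Error terms may depend on $B$.

Let $Z=N^{1/100}$, and let $(a,c,d)$ run over the triples with
\[
Z<a,c\le Z^2,\qquad\gcd(a,c)=1,\qquad Z^5<d\le Z^6.
\]
Put $g=macd-1$. If $cp+a=bg$ for an integer $b$, then
\[
\frac mp=\frac1{abd}+\frac1{acdp}+\frac1{bcdp}.
\]
So $p$ is not an exception if $W(p)>0$, where
\[
W(p)=\sum_{(a,c,d):\ g\mid cp+a}\frac{\varphi(g)}{macd}.
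\]
Let $\mu=\sum1/(macd)$, summed over all the triples, so that $\mu\asymp\cL^3/m$ with absolute constants. Let $E_1,E_2$ be the averages of $W(p),W(p)^2$ over the primes $p\le N$.

The condition $g\mid cp+a$ defines a reduced class modulo $g$. The classes of two triples meet if and only if $\gcd(g,g')$ divides $t:=ac'-a'c$. The number of pairs of triples with $\operatorname{lcm}(g,g')=s$ is zero for $s>N^{1/4}$, and it is always at most $w(s)=(\sum_{g\mid s}\tau_3(g+1))^2$. By H\"older's inequality and standard divisor moments,
\[
\sum_{s\le N}\frac{w(s)^2}s\le\sum_{g\le N}\frac{\tau(g)^3\tau_3(g+1)^4}g\sum_{n\le N}\frac{\tau(n)^3}n\ll\cL^{O(1)}.
\]
Cauchy's inequality and the Bombieri--Vinogradov theorem now give
\begin{equation}\label{moments}
E_1=\mu+O(\cL^{-B}),\qquad E_2=S+O(\cL^{-B}),
\end{equation}
where
\[
S=\sum_{\gcd(g,g')\mid t}\frac{\varphi(\gcd(g,g'))}{m^2acda'c'd'}
=\sum\frac1{m^2acda'c'd'}\sum_{r\mid\gcd(g,g')}\psi_r.
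\]
Here $\psi_r$ is the sum of $\chi(ac')\bar\chi(a'c)$ over the primitive characters $\chi$ modulo $r$, and the second expression runs over all pairs of triples. By M\"obius inversion, $|\psi_r|\le\gcd(r,t)$. Let $Q=Z^{1/10}$.

The terms $r=1$ contribute $\mu^2$. The terms $1<r\le Q$ contribute
\[
\sum_{1<r\le Q}\ \sum_{\substack{\chi\bmod r\\\text{primitive}}}
\Big|\sum_{(a,c,d):\,r\mid g}\frac{\chi(a)\bar\chi(c)}{macd}\Big|^2.
\]
We may assume $\gcd(r,mac)=1$, and then the sum of $1/d$ is $(\log Z)/r+O(Z^{-5})$. The sum of $\chi(a)/a$ over $a$ coprime to $c$ is $O(r\tau(c)/Z)$. So these terms give $O(Q^2Z^{-2+o(1)})$.

For $r>Q$ there are three cases. If the two triples are equal, then $\psi_r\ge0$ and $\sum_{r\mid g}\psi_r=\varphi(g)\le macd$. The contribution is at most $\mu$.

Next suppose $(a,c)=(a',c')$ and, say, $d<d'$. Then $r\mid d'-d$, so for each $r\mid g$ the sum of $|\psi_r|/d'$ is $O(\cL)$. The contribution is $\ll N^{o(1)}\sum_{a,c}(ac)^{-2}\ll Z^{-2+o(1)}$.

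Otherwise $0<|t|\le Z^4$. Fix $a,c,d,c'$ and $r\mid g$. For each $a'$, the sum of $1/d'$ subject to $r\mid g'$ is $O(\cL/r+Z^{-5})$, and $\gcd(r,t)Z^{-5}\le1/Z$. Since $\gcd(c,r)=1$, we also have
\[
\sum_{a'}\frac{\gcd(r,t)}{ra'}\ll\sum_{s\mid r}\frac sr\Big(\frac\cL s+\frac1Z\Big)\ll\frac{N^{o(1)}}Q.
\]
Summing over the remaining variables gives $O(N^{o(1)}/Q)$.

Hence $S\le\mu^2+\mu+O(N^{-1/2000})$. Since $\mu\gg\cL^{3-B}$, it follows from \eqref{moments} that $E_2\le E_1^2+2\mu$ and $E_1^2\ge2\mu^2/3$ for $N\ge N_0(B)$. By Cauchy's inequality,
\[
\rho(m,N)\ge\frac{E_1^2}{E_2}\ge\frac\mu{\mu+3},
\]
which proves Theorem \ref{th-lower}. Corollary \ref{cor} follows on taking $B=4$ here and $\epsilon=1/2$ in Theorem \ref{th-upper}.

\section{Some closing remarks}\label{sec-final}

One would most like to know that the largest exception for $m$ is $\exp(m^{1/2+o(1)})$, as the heuristic in \cite{PW} suggests for primes. The upper bound would contain Schinzel's conjecture for large $m$. We have not proved the lower bound either, nor increased the exponent $1/3$.

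Theorem \ref{th-lower} shows why a different kind of argument is needed. Once $(\log N)/m^{1/3}\to\infty$, the exceptions form a vanishing proportion of the primes up to $N$. So, apart from the value of $c_0$, Theorem \ref{th-main} is the limit of any method that finds a positive proportion of the primes up to $N$ to be exceptions.

\end{document}
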